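\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sign}}

\title{Exact tests with oracle power for partially sharp null hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A null hypothesis about spillover or lagged effects determines only some of the missing potential outcomes. Conditional randomization tests stay exact for such hypotheses by setting part of the data aside. We show that this loss can be large and that it can be avoided. We construct a p-value that is valid in finite samples, pools conditional tests that need not be nested or independent, and agrees asymptotically with the randomization p-value of an oracle who knows every potential outcome under the null. We then find the limits of testing whether spillovers reach beyond neighbourhoods of size $d$ among $N$ units. In a Gaussian benchmark, and in the worst case over networks, an exact p-value with the oracle's local power exists if and only if $d=o(N^{1/2})$. The smallest detectable spillover has order $N^{-1/2}+d/N$ for exact tests in general, but order $(d/N)^{1/2}$ for conditional randomization tests, whether single or sequential.
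\end{abstract}

\section{Introduction}

Randomization tests control the type I error for any outcomes and any sample size. This is easy to achieve under Fisher's null of no effect, which fills in every potential outcome. Questions about interference or timing lead instead to \emph{partially sharp} hypotheses, which fill in only some \citep{zz2023}. The usual remedy is a \emph{conditional randomization test} (CRT), which fixes enough of the assignment to make the outcomes of certain focal units imputable \citep{aronow,athey,basse,puelz}. \citet{zz2025} showed that nested CRTs give nearly independent p-values, so that some of the discarded data can be recovered.

This leaves two questions open. How much information do such procedures still lose, and must an exact test lose any? Three examples show where the loss arises.

\begin{example}[Range of spillover effects]\label{ex:range}
Suppose we test that the outcome of unit $i$ depends only on the treatments in a neighbourhood $S_i$. A CRT must fix the whole neighbourhood of each focal unit. If neighbourhoods have size $d$ and overlap little, then about $N/d$ focal units already fix much of the assignment.
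\end{example}

\begin{example}[Lagged effects]\label{ex:lag}
In a stepped-wedge trial, the natural tests for a lag-$l$ effect at different times are not nested. \citet{zz2025} restore nesting by splitting the time points into $l+1$ classes. Each comparison then uses only the controls in its own class.
\end{example}

\begin{example}[Exposure contrasts]\label{ex:exposure}
The hypothesis that two network exposures give the same outcome can be tested on a biclique of units and assignments \citep{puelz}. Units outside the biclique are dropped.
\end{example}

We answer both questions. Section~\ref{sec:pivot} constructs an exact p-value from any family of bounded, conditionally centred scores, with no nesting requirement (Theorem~\ref{thm:valid}). Under a degree condition it is asymptotically equal to the oracle's p-value (Theorem~\ref{thm:eff}). Section~\ref{sec:range} treats Example~\ref{ex:range}. There we bound the power of every sequential CRT in finite samples (Theorem~\ref{thm:crt}), and then the power of every exact test (Theorem~\ref{thm:hat}). The smallest spillover that can be detected on all networks of degree $d$ has the following order (Theorem~\ref{thm:summary}).
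\begin{center}
\begin{tabular}{ccc}
\hline
Oracle & Exact tests & Single or sequential CRTs\\
\hline
$N^{-1/2}$ & $N^{-1/2}+d/N$ & $(d/N)^{1/2}$\\
\hline
\end{tabular}
\end{center}
When $d=o(N^{1/2})$, the new test matches the oracle's constant as well as its rate, and this range of $d$ cannot be enlarged. If also $d\to\infty$, then on typical networks no sequential CRT has nontrivial power against the same alternatives.

\citet{basse} and \citet{puelz} study the power of particular CRTs; we know of no earlier bound for the whole class. \citet{zhong} gives a finite-sample test that avoids conditioning through pairwise imputation, and \citet{tiwari} give asymptotically valid specification tests. \citet{gao} prove that exposure models cannot be tested against unrestricted alternatives, and give a consistent test of no interference against a linear-in-means model. Their result is the reason we restrict the alternative. We never restrict the null.

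For independent, identically distributed bounded data, exact and efficient inference is well understood \citep{romano,austern,martinez}. Under local dependence one could try to correct a $z$-test by a Berry--Esseen bound \citep{rinott,cai}. The standard bound for $n$ terms with variance of order $n$ and a dependency graph of degree $\Delta$ has order $\Delta^2/n^{1/2}$. It would have to be small throughout the null, where $\Delta$ can have order $d^2$. Our proof of validity uses no normal approximation.

Several ingredients are borrowed. Products of the form $\prod(1+\theta X_a)$ come from testing by betting \citep{wsr}, and our weights are sequential importance weights \citep{rosenbluth}. Independent sets in a graph are a familiar tool for dependent variables \citep{janson,scott}. The choice of a shift that depends on the remaining data is modelled on the change of measure of \citet{ramer}. The two upper bounds on power adapt the acyclic-subgraph argument from index coding \citep{baryossef} and strategies for hat guessing \citep{ebert,butler}.

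\section{Review: Sequential conditional randomization tests}\label{sec:review}

Let $\bm Z=(Z_1,\dots,Z_N)$ be the assignment and let $\bm W$ be the schedule of all potential outcomes $Y_i(\bm z)$. We observe $\bm Z$ and $Y_i=Y_i(\bm Z)$. Write $[n]=\{1,\dots,n\}$. The standard normal density and distribution function are $\varphi$ and $\Phi$, with $\bar\Phi=1-\Phi$ and $\bar\Phi(z_\alpha)=\alpha$.

\begin{assumption}[Randomized experiment]\label{as:design}
The coordinates of $\bm Z$ are independent, take finitely many values and have known distributions. The assignment is independent of $\bm W$.
\end{assumption}

A coordinate may stand for a cluster or a block. Section~\ref{sec:other} explains how to accommodate complete randomization. We call a p-value $P$ \emph{exact} if $\PP(P\le\alpha\mid\bm W)\le\alpha$ for every $\alpha$ and every schedule in the null. Exact level-$\alpha$ tests are defined in the same way.

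The hypothesis in Example~\ref{ex:range} is
\begin{equation}\label{eq:HS}
H_S:\quad Y_i(\bm z)=Y_i(\bm z')\ \text{ whenever }\ \bm z_{S_i}=\bm z'_{S_i},\qquad i\in[N].
\end{equation}
The next definition is the construction of \citet{zz2025} for $H_S$, with auxiliary randomization allowed. The case $K=1$ covers tests based on fixed focal units, random conditioning mechanisms and bicliques.

\begin{definition}\label{def:crt}
Let $U$ be independent of $(\bm Z,\bm W)$. A \emph{sequential CRT} at level $\alpha$ has the following parts.
\begin{enumerate}
\item Discrete statistics $V^{(0)},\dots,V^{(K)}$ of $(\bm Z,U)$. Write $V^{[k]}=(V^{(0)},\dots,V^{(k)})$.
\item Focal sets $\cJ^{(1)}\subseteq\dots\subseteq\cJ^{(K)}$. The history $V^{[k-1]}$ determines $\cJ^{(k)}$, and it determines $\bm Z_{S_i}$ for each $i\in\cJ^{(k)}$.
\item P-values $P^{(1)},\dots,P^{(K)}$. Here $P^{(k)}$ compares a statistic $t^{(k)}(V^{[k]},\bm Y_{\cJ^{(k)}})$ with its randomization distribution given $V^{[k-1]}$, holding $\bm Y_{\cJ^{(k)}}$ fixed.
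\item A rejection rule that is nonincreasing in each p-value and has level $\alpha$ for independent uniform p-values.
\end{enumerate}
\end{definition}

Taking the focal sets to be increasing loses nothing, since an imputable outcome stays imputable after further conditioning. The rule in part 4 has level $\alpha$ whenever each p-value is conditionally valid given the earlier ones. To see this, replace $P^{(K)},P^{(K-1)},\dots$ in turn by independent uniform variables.

\section{Exact tests without nesting}\label{sec:pivot}

\subsection{Scores and conflicts}

We work with \emph{scores} $X_1,\dots,X_n\in[-1,1]$ computed from the data, and with a known \emph{conflict graph} on $[n]$. Let $\cN_a$ consist of $a$ and its neighbours. We require that, under the null and given $\bm W$,
\begin{equation}\label{eq:conflict}
\EE(X_a\mid X_b,\ b\notin\cN_a)=0\qquad\text{for all }a\in[n].
\end{equation}
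Such scores are easy to find. Suppose that under the null $X_a$ depends only on $\bm Z_{D_a}$, and that for some nonempty $I_a\subseteq D_a$,
\begin{equation}\label{eq:centred}
\EE(X_a\mid Z_j,\ j\notin I_a)=0.
\end{equation}
One example is the centred statistic of a CRT that re-randomizes $\bm Z_{I_a}$. Join $a$ and $b$ if $I_a$ meets $D_b$ or $I_b$ meets $D_a$. Then \eqref{eq:conflict} holds. The outcomes need not be bounded, because we are free to transform them when defining the scores.

For $H\subseteq[n]$ put
\[
T_H=\sum_{a\in H}X_a,\qquad Q_H=\sum_{a\in H}\sum_{b\in H\cap\cN_a}X_aX_b,
\]
and write $T=T_{[n]}$ and $Q=Q_{[n]}$. The usual approximate p-value is $\bar\Phi(T/Q^{1/2})$. Our aim is to make it exact.

\subsection{A weighted Gaussian pivot}

Fix $p\in(0,1/2)$. For $|\lambda|\le p$, the \emph{scan} with parameter $\lambda$ visits $a=1,\dots,n$ in order. It skips $a$ if a neighbour of $a$ has already been selected. Otherwise it selects $a$ with probability $p+\lambda X_a$. Let $J$ be the set of selected indices, and let $F$ be the set of indices that are neither skipped nor selected. Define
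\[
B=[n]\setminus\bigcup_{a\in J}\cN_a,\qquad L=\prod_{a\in F}\frac{1-p}{1-p-\lambda X_a}.
\]
The set $J$ acts as a focal set chosen in the light of the outcomes. The factor $L$ corrects for that choice.

\begin{lemma}\label{lem:scan}
Assume \eqref{eq:conflict} and fix $|\lambda|\le p$. Let $B^*$ be the set $B$ from a scan with parameter $0$, which is independent of the data. For every function $g\ge0$,
\[
\EE\{L\,g(B,X_B)\}=\EE\,g(B^*,X_{B^*}).
\]
In particular, $\EE L=1$.
\end{lemma}

\begin{proof}
The sets $F$ and $B$ are functions of $J$, and no two elements of $J$ are adjacent. Given the data, such a set $J$ has probability
$q_\lambda(J)=\prod_{a\in J}(p+\lambda X_a)\prod_{a\in F}(1-p-\lambda X_a)$. Hence
\begin{equation}\label{eq:tilt}
L\,q_\lambda(J)=q_0(J)\prod_{a\in J}(1+\lambda X_a/p).
\end{equation}
For fixed $J$ and $a\in J$, the set $B\cup(J\setminus\{a\})$ is disjoint from $\cN_a$. So \eqref{eq:conflict} lets us remove the factors one at a time from $\EE\{g(B,X_B)\prod_{a\in J}(1+\lambda X_a/p)\}$. Summing over $J$ with the nonrandom weights $q_0(J)$ gives the claim.
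\end{proof}

The proposed p-value is computed as follows.
\begin{enumerate}
\item If $Q>0$, draw $\lambda$ from the normal distribution with mean $T/Q$ and variance $1/Q$. Denote its density by $\gamma$.
\item If $|\lambda|\le p$, run the scan with parameter $\lambda$.
\item If $Q_B>0$, put
\begin{equation}\label{eq:pivot}
\hat T=\frac{T_B+\lambda Q_B}{Q_B^{1/2}},\qquad R=\frac{L\,Q_B^{1/2}\,\varphi(\hat T)}{\gamma(\lambda)}.
\end{equation}
If any of the three conditions fails, put $R=\hat T=0$.
\item With probability $\min(R,1)$ report $P=\bar\Phi(\hat T)$. Otherwise report $P=1$.
\end{enumerate}
The running time is linear in the number of vertices and edges of the conflict graph.

\begin{theorem}\label{thm:valid}
Under \eqref{eq:conflict}, for every $n$, every graph and every measurable $f\ge0$,
\[
\EE\{R\,f(\hat T)\}\le\int f(t)\varphi(t)\,dt.
\]
Consequently $\PP(P\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
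\end{theorem}

\begin{proof}
Let $g_\lambda(B,X_B)=Q_B^{1/2}f(\hat T)\varphi(\hat T)$ if $Q_B>0$, and zero otherwise. The density $\gamma$ cancels when we integrate over $\lambda$. Dropping the restriction $Q>0$ and using Lemma~\ref{lem:scan},
\[
\EE\{Rf(\hat T)\}\le\int_{-p}^p\EE\{L\,g_\lambda(B,X_B)\}\,d\lambda
=\EE\int_{-p}^p g_\lambda(B^*,X_{B^*})\,d\lambda.
\]
The set $B^*$ does not depend on $\lambda$. When $Q_{B^*}>0$, the substitution $t=(T_{B^*}+\lambda Q_{B^*})/Q_{B^*}^{1/2}$ bounds the inner integral by $\int f\varphi$. For $\alpha<1$, take $f(t)=1\{t\ge z_\alpha\}$.
\end{proof}

Here is the intuition for \eqref{eq:pivot}. The scan favours large values of $\lambda X_a$, so it removes a predictable amount from the sum: $T_B\approx T-\lambda Q$. It removes only a small fraction of the indices, so $Q_B\approx Q$. Finally, $\log L\approx\lambda T-\lambda^2Q/2$. Substitution gives $\hat T\approx T/Q^{1/2}$ and $R\approx1$. Theorem~\ref{thm:valid} does not rely on these approximations. If they fail, only power is lost.

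\subsection{Asymptotic equivalence with the oracle}

We now consider a sequence of experiments. We compare the observed scores with reference scores $X_a^0=x_a(\bm Z)\in[-1,1]$ generated by a fixed null schedule. An oracle who knows this schedule can report
\[
P^{\rm or}=\PP\Big\{\sum_a x_a(\bm Z^*)\ge T\ \Big|\ T\Big\},
\]
where $\bm Z^*$ is an independent copy of $\bm Z$.

\begin{assumption}[Reference schedule]\label{as:ref}
Each $X_a^0$ depends only on $\bm Z_{D_a}$ and satisfies \eqref{eq:centred} for a nonempty $I_a\subseteq D_a$. The set $C_a=\{b:D_b\cap I_a\ne\emptyset\}$ is contained in $\cN_a$. For some $r\le\Delta$ and all $a,b,j$,
\[
|C_a|\le r,\quad |\{a:b\in C_a\}|\le r,\quad |\{a:j\in D_a\}|\le r,\quad |\cN_a|\le\Delta.
\]
\end{assumption}

In this assumption $D_a$ describes the dependence actually present in the reference schedule. Thus $r$ measures true dependence, whereas $\Delta$ measures the dependence that the null allows. The test does not use $r$. Let $T^0=\sum_aX_a^0$, $\sigma^2=\var(T^0)$ and $\delta=\sum_a|X_a-X_a^0|$.

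\begin{theorem}\label{thm:eff}
Suppose that Assumptions~\ref{as:design} and~\ref{as:ref} hold and that
\begin{equation}\label{eq:rates}
p\sigma\to\infty,\qquad npr\Delta/\sigma^2\to0.
\end{equation}
Then $T^0/\sigma$ converges in distribution to $N(0,1)$, and the following hold.
\begin{enumerate}
\item[(a)] If $\delta=O_P(\sigma)$, then $R\to1$, $Q/\sigma^2\to1$ and $\hat T-T/\sigma\to0$ in probability. Hence $P-\bar\Phi(T/\sigma)\to0$ and $P-P^{\rm or}\to0$ in probability.
\item[(b)] Let $L$ come from a scan with a nonrandom $\lambda>0$, where $\lambda\sigma$ is bounded away from $0$ and $\infty$. If $T/\sigma\to\infty$ in probability and $\delta=O_P(T)$, then $L\to\infty$ in probability.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:proofs}. A sequence $p$ satisfying \eqref{eq:rates} exists exactly when $nr\Delta/\sigma^3\to0$. If $\sigma^2$ has order $n$, this reads $r\Delta=o(n^{1/2})$. Part (a) covers any perturbation of the null schedule that changes the scores by $O_P(\sigma)$ in total. The perturbation need not be local, additive or homogeneous.

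Part (b) deals with very strong signals, for which step 1 tends to give $\lambda>p$. For $\epsilon\in(0,1)$, the p-value $\min\{P/(1-\epsilon),\,1/(\epsilon L)\}$, with $L$ from a separate scan as in part (b), is exact by Lemma~\ref{lem:scan} and Markov's inequality. It is consistent in the setting of part (b), at an arbitrarily small cost in local power.

The randomness of $P$ can be reduced or removed. Let $\Lambda(u)$ be the average of $R\,1\{\bar\Phi(\hat T)\le u\}$ over several runs, or its expectation given the data. Theorem~\ref{thm:valid} gives $\EE\Lambda(u)\le u$. By Markov's inequality, $w^{-1}\inf\{u:\Lambda(u)\ge w\}$ is an exact p-value for any fixed $w\in(0,1)$.

\section{Example 1: Range of spillover effects}\label{sec:range}

\subsection{Attaining the oracle's power}

Let the $Z_j$ be Bernoulli$(1/2)$ and put $\xi_j=2Z_j-1$. We test $H_S$ in \eqref{eq:HS}, where $i\in S_i$. The neighbourhoods have \emph{degree at most $d$} if each has at most $d$ elements and each unit lies in at most $d$ of them. We measure power under the law $\PP_\beta$ given by
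\begin{equation}\label{eq:alt}
Y_i=\beta\sum_jA_{ij}\xi_j+e_i,\qquad \beta\ge0,
\end{equation}
where the $e_i$ are independent standard normal variables that do not depend on the assignment. The matrix $A$ is known and $A_{ij}=0$ for $j\in S_i$. Its columns have unit length, and each row and column has at most $D$ nonzero entries. For instance, row $i$ may be supported on a ring of units just outside $S_i$. Known effects from within $S_i$ could be added to \eqref{eq:alt} and subtracted by the analyst; unknown ones fall under Theorem~\ref{thm:eff}.

The law $\PP_0$ is a mixture of null schedules. So no exact test of $H_S$ can outperform the Neyman--Pearson test of $\PP_0$ against $\PP_\beta$.

For a truncation level $M$, use the scores
\[
X_j=\xi_j\max\{-1,\min(1,u_j/M)\},\qquad u_j=\sum_iA_{ij}Y_i.
\]
Under $H_S$, the variable $u_j$ does not depend on $Z_j$, so \eqref{eq:centred} holds with $I_j=\{j\}$. Distinct indices $j$ and $k$ conflict when some unit $i$ has $A_{ij}\ne0$ and $k\in S_i$, or the reverse. Hence we may take $\Delta=2dD+1$.

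\begin{theorem}\label{thm:oracle}
Suppose that $\eta=dD/N^{1/2}\to0$. Take $M=\eta^{-1/6}$ and $p=\min(\eta^{-1/3}N^{-1/2},1/4)$. Then $P$ is exact for $H_S$ at every $N$. For all $h>0$ and $\alpha\in(0,1)$, with $\beta=h/N^{1/2}$,
\[
\PP_\beta(P\le\alpha)\to\Phi(h-z_\alpha).
\]
No sequence of tests with level $\alpha$ under $\PP_0$ has larger limiting power.
\end{theorem}

When $S_i$ is a ball, the hypotheses for increasing radii are nested. Testing them in increasing order, and stopping at the first acceptance, gives an exact lower confidence bound for the range. This needs no independence between the p-values.

\subsection{The power of conditional tests}

For the rest of this section we consider \emph{single-source problems}. In these, $Y_i=\beta\xi_{s(i)}+e_i$ for a permutation $s$ with $s(i)\notin S_i$. The Neyman--Pearson power is then exactly $\Phi(\beta N^{1/2}-z_\alpha)$.

Let $m$ be the largest length of a list of distinct units $i_1,\dots,i_m$ such that $s(i_k)\notin S_{i_l}$ whenever $l\le k$. The next result says that conditioning replaces the sample size $N$ by at most $m$.

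\begin{theorem}\label{thm:crt}
In a single-source problem, every sequential CRT at level $\alpha$ has power at most $\Phi(\beta m^{1/2}-z_\alpha)$ under $\PP_\beta$.
\end{theorem}

\begin{proof}
For $i\in\cJ^{(K)}$, let $k(i)$ be the first stage at which $i$ is focal. Call $i$ \emph{informative} if $s(i)\notin S_{i'}$ for all $i'\in\cJ^{(k(i))}$. Listing the informative units in order of $k(i)$ shows that there are at most $m$ of them.

Define a law $\PP'$ by keeping $(\bm Z,U,\bm e)$ as before, and setting $Y_i=e_i$ for informative units and $Y_i=\beta\xi_{s(i)}+e_i$ for all others. For $i\in\cJ^{(k)}$, the history $V^{[k-1]}$ determines whether $i$ is informative. If it is not, the history also determines $\xi_{s(i)}$. So under $\PP'$ the focal outcomes at stage $k$, and all earlier p-values, are functions of $(V^{[k-1]},\bm e)$. Thus $P^{(k)}$ is conditionally valid given these variables, and the test has level $\alpha$ under $\PP'$.

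Let $\alpha(\bm Z,U)$ be the conditional rejection probability under $\PP'$. Given $(\bm Z,U)$, the outcomes under $\PP_\beta$ and $\PP'$ are Gaussian with identity covariance, and their means are at distance at most $\beta m^{1/2}$. By the Neyman--Pearson lemma, the conditional power is at most $G\{\alpha(\bm Z,U)\}$, where $G(x)=\Phi\{\Phi^{-1}(x)+\beta m^{1/2}\}$. The function $G$ is increasing and concave. Jensen's inequality bounds the power by $G(\alpha)$.
\end{proof}

The number $m$ is small for typical networks.

\begin{proposition}\label{prop:random}
Let $S_i$ consist of $i$ and its neighbours in an Erd\H{o}s--R\'enyi graph with edge probability $\bar d/N$, where $3\le\bar d\le N$. With probability tending to one, $m\le1+6N(\log\bar d)/\bar d$ for every admissible permutation $s$.
\end{proposition}

Suppose $\bar d\to\infty$ and $\bar d=o(N^{1/2})$. The maximum degree of this graph is $O_P(\bar d+\log N)$, so Theorem~\ref{thm:oracle} applies. At $\beta=h/N^{1/2}$, the proposed test has limiting power $\Phi(h-z_\alpha)$, while every sequential CRT has limiting power at most $\alpha$.

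\subsection{The power of all exact tests}

Large neighbourhoods allow a null schedule to imitate the alternative.

\begin{theorem}\label{thm:hat}
For $4\le d\le N$, there is a single-source problem of degree at most $d$, with $m=\lceil N/d\rceil$, in which every exact level-$\alpha$ test has power at most
\[
\alpha\,\{2\bar\Phi(\beta)\}^{-\lceil N/d\rceil}.
\]
For $\beta\le1$ this is at most $\alpha\exp(4\beta N/d)$.
\end{theorem}

\begin{proof}
Split the units into $\lceil N/d\rceil$ groups with sizes between $2$ and $d$. Let $s$ permute each group without fixed points, and let $S_i$ be the group of $i$ with $s(i)$ removed. If $i\ne i'$ are in the same group, then $s(i)\in S_{i'}$. Hence $m$ is the number of groups.

Let $\beta>0$, $g(x)=\varphi(x-\beta)$ and $q=2\Phi(\beta)-1$. Write $g=(1-q)g_0+qg_1$, where
\[
g_0(x)=\frac{\min\{g(x),g(-x)\}}{1-q},\qquad g_1(x)=\frac{\{g(x)-g(-x)\}_+}{q}.
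\]
Both are probability densities, and $g_0$ is symmetric.

We draw a null schedule at random, independently across groups. The assignments of a group $\mathcal G$ are the vertices of the cube $\{-1,1\}^{\mathcal G}$. The hypothesis $H_S$ allows one value of $Y_i$ on each edge in direction $s(i)$. Mark each vertex independently with probability $q$. Then draw the edge values independently. If an edge in direction $s(i)$ has exactly one unmarked endpoint $\bm\xi$, set $Y_i=\xi_{s(i)}x$ with $x$ drawn from $g_1$. On every other edge, draw $Y_i$ from $g_0$.

Whatever the realized vertex $\bm\xi$ is, it is unmarked with probability $1-q$. Given this event, its neighbours are still marked independently. The variables $\xi_{s(i)}Y_i$, $i\in\mathcal G$, are then independent with density $g$, exactly as under $\PP_\beta$. Therefore the law of the data under this mixture of null schedules is at least $(1-q)^{\lceil N/d\rceil}\,\PP_\beta$. Since $1-q=2\bar\Phi(\beta)$, the first bound follows.

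For the second bound, the function $-\log\{2\bar\Phi(\beta)\}$ is convex, vanishes at $0$, and is less than $2$ at $\beta=1$. Also $\lceil N/d\rceil\le2N/d$.
\end{proof}

If the groups have even size at least four and $s$ pairs up their members, then $S_i$ is a ball of radius one in a graph, and $s(i)$ is the only unit at distance two. So the obstruction arises in Example~\ref{ex:range} in its most literal form.

The next theorem collects the thresholds.

\begin{theorem}\label{thm:summary}
Let $4\le d=d_N\le N$, and consider sequences of single-source problems of degree at most $d$. In parts (b) and (c), fix $\alpha\in(0,1)$ and let $0<\beta=\beta_N\le1$.
\begin{enumerate}
\item[(a)] Every such sequence admits exact p-values with limiting power $\Phi(h-z_\alpha)$ at $\beta=h/N^{1/2}$, for all $h>0$ and $\alpha\in(0,1)$, if and only if $d=o(N^{1/2})$.
\item[(b)] If $\beta/(N^{-1/2}+d/N)\to\infty$, every sequence admits exact level-$\alpha$ tests with power tending to one. If this ratio tends to zero, there is a sequence on which all such tests have limiting power at most $\alpha$.
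\item[(c)] Statement (b) holds for sequential CRTs with $(d/N)^{1/2}$ in place of $N^{-1/2}+d/N$.
\end{enumerate}
\end{theorem}

\section{Examples 2 and 3: Lagged effects and exposure contrasts}\label{sec:other}

In both examples, $\psi$ is a bounded transformation of the outcome, and the constants $c_t$ or $c_i$ are scaled so that the scores lie in $[-1,1]$.

For Example~\ref{ex:lag}, let $Z_i$ be the crossover time of unit $i$, and assume no interference or anticipation. The null states that, for each $t$, the outcome $Y_{i,t+l}$ is the same when $Z_i=t$ as when $Z_i>t+l$. Put
\[
X_i=\sum_tc_t\,\psi(Y_{i,t+l})\left\{\frac{1(Z_i=t)}{\PP(Z_i=t)}-\frac{1(Z_i>t+l)}{\PP(Z_i>t+l)}\right\},
\]
summing over the times at which both probabilities are positive. Under the null, \eqref{eq:centred} holds with $I_i=D_i=\{i\}$. Thus $r=\Delta=1$, and every comparison uses all units not yet treated. The null need not determine the whole distribution of a score; its mean is enough.

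Under complete randomization, split the units into fixed blocks and condition on the multiset of crossover times in each block. The blocks are then independent coordinates. Use the conditional probabilities in the formula above, and take one rescaled sum per block as a score. Theorem~\ref{thm:valid} applies conditionally, so the test remains exact. The same blocking device applies to the other examples.

For Example~\ref{ex:exposure}, let the exposure $E_i$ be a function of $\bm Z_{S_i}$ that takes each of the values $0$ and $1$ with positive probability. The null states that $Y_i$ is constant on the event $E_i\in\{0,1\}$. Put
\[
X_i=c_i\,\psi(Y_i)\left\{\frac{1(E_i=1)}{\PP(E_i=1)}-\frac{1(E_i=0)}{\PP(E_i=0)}\right\}.
\]
Now $I_i=D_i=S_i$, two scores conflict when their neighbourhoods overlap, and we may take $r=\Delta$. The condition of Theorem~\ref{thm:eff} becomes $n\Delta^2/\sigma^3\to0$, the usual condition for normal approximation by Stein's method. Under it, the exact test has the same local power as the Horvitz--Thompson $z$-test based on all units.

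\section{Discussion}

Conditioning is sufficient for exactness under a partially sharp null, but it is not necessary. In Example~\ref{ex:range} it can cost a factor of $d$ in sample size. Choosing a sparse focal set with the help of the outcomes, and weighting to correct for the choice, removes this cost over the largest possible range of $d$.

Our results have limits. The type I error guarantee holds in finite samples, but the equivalence with the oracle is asymptotic, and we have not studied its speed numerically. In small experiments a CRT may well be more powerful. The tuning parameter $p$ must be fixed in advance, and a good choice requires the order of magnitude of $\sigma$.

Theorem~\ref{thm:hat} concerns the worst network of a given degree. Particular networks may allow oracle power for larger $d$, and a threshold for each individual network remains to be found. We also do not know whether the dependence on $r$ in Theorem~\ref{thm:eff}, or on $D$ in Theorem~\ref{thm:oracle}, is the best possible. Finally, \eqref{eq:conflict} requires each score to be centred, so hypotheses about an average of heterogeneous effects are not covered.

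\appendix

\section{Technical proofs}\label{app:proofs}

Sections~\ref{app:moments}--\ref{app:eff} use the assumptions of Theorem~\ref{thm:eff}. In Sections~\ref{app:moments} and~\ref{app:null} we take $X=X^0$ and omit the superscript.

\subsection{Moments of the reference scores}\label{app:moments}

If $b\notin C_a$, then $X_b$ does not depend on $\bm Z_{I_a}$, so $\EE X_aX_b=0$. Hence
\[
\sigma^2=\sum_a\sum_{b\in C_a}\EE X_aX_b\le nr.
\]
Write $\rho=npr\Delta/\sigma^2$ and $v^2=\sum_a\EE X_a^2$. Then \eqref{eq:rates} gives
\begin{equation}\label{eq:small}
p\Delta\le\rho\to0,\qquad \frac{\Delta}{\sigma}=\frac{p\Delta}{p\sigma}\to0,\qquad \frac{nr\Delta}{\sigma^3}=\frac{\rho}{p\sigma}\to0.
\end{equation}
In particular, $nr\Delta^2=o(\sigma^4)$.

We use a standard inequality. If each $Z_j$ affects at most $k$ of the functions $f_1,f_2,\dots$, then
\begin{equation}\label{eq:readk}
\var\Big(\sum_if_i\Big)\le k\sum_i\var(f_i).
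\end{equation}
To verify it, expand each $f_i$ in martingale differences along $Z_1,\dots,Z_N$. At each step at most $k$ differences are nonzero, and the Cauchy--Schwarz inequality applies.

\begin{lemma}\label{lem:moments}
For every nonrandom $H\subseteq[n]$,
\[
\EE T_H^2\le r|H|,\qquad |\EE Q_H-\sigma^2|\le2r(n-|H|),\qquad \var(Q_H)\le2nr\Delta^2.
\]
Moreover, $\sum_aX_a^2=v^2+o_P(\sigma^2)$, and $T/\sigma$ converges in distribution to $N(0,1)$.
\end{lemma}

\begin{proof}
The first two bounds follow by counting the pairs with $b\in C_a$. The sum $Q_H$ has at most $n\Delta$ terms, and each coordinate affects at most $2r\Delta$ of them, so \eqref{eq:readk} gives the third. Likewise $\var(\sum_aX_a^2)\le nr=o(\sigma^4)$.

For the limit we use the method of \citet{tikhomirov}. Let $\chi(t)=\EE e^{\mathrm{i}tT/\sigma}$. By \eqref{eq:centred}, $\EE\{X_ae^{\mathrm{i}t(T-T_{C_a})/\sigma}\}=0$. Since $|T_{C_a}|\le r$,
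\begin{align*}
\chi'(t)&=\frac{\mathrm{i}}{\sigma}\sum_a\EE\big\{X_ae^{\mathrm{i}tT/\sigma}(1-e^{-\mathrm{i}tT_{C_a}/\sigma})\big\}\\
&=-\frac{t}{\sigma^2}\,\EE\Big(e^{\mathrm{i}tT/\sigma}\sum_aX_aT_{C_a}\Big)+O\Big(\frac{t^2nr^2}{\sigma^3}\Big).
\end{align*}
The sum $\sum_aX_aT_{C_a}$ has mean $\sigma^2$. It consists of at most $nr$ products, and each coordinate affects at most $2r^2$ of them. So its variance is at most $2nr^3=o(\sigma^4)$. Thus $\chi'(t)=-t\chi(t)+o(1)$ uniformly on compact sets, and $\chi(t)\to e^{-t^2/2}$.
\end{proof}

\subsection{The scan under the reference schedule}\label{app:null}

\begin{lemma}\label{lem:null}
Let $\lambda=\ell/\sigma$, where $\ell$ is nonrandom and bounded. Then
\begin{equation}\label{eq:three}
T-T_B=\lambda\sigma^2+o_P(\sigma),\quad Q_B=\sigma^2+o_P(\sigma^2),\quad \log L=\lambda T-\tfrac12\lambda^2\sigma^2+o_P(1).
\end{equation}
\end{lemma}

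\begin{proof}
By passing to subsequences we may assume that $\ell$ converges. Eventually $|\lambda|<p$. Let $\PP$ be the law of $(\bm Z,J)$, and let $\tilde\PP$ have density $L$ with respect to $\PP$. We prove \eqref{eq:three} under $\tilde\PP$ and then transfer it to $\PP$.

\emph{Step 1: a construction of $\tilde\PP$.}
By \eqref{eq:tilt}, under $\tilde\PP$ the set $J$ has law $q_0$. Given $J$, the assignment has density $\prod_{a\in J}\{1+\lambda x_a(\bm z)/p\}$ with respect to the design.

Draw $\bm Z$ from the design. Independently, make each index a \emph{candidate} with probability $p$, and make each candidate \emph{active} with probability $|\lambda|/p$. Form $J$ by selecting, in order, each candidate with no previously selected neighbour. Then $J$ has law $q_0$.

Let $\varepsilon=\sgn(\lambda)$. For each $a$, obtain $\bm Z^a$ from $\bm Z$ by redrawing the coordinates in $I_a$ with density $1+\varepsilon x_a$ with respect to their design law, keeping the other coordinates fixed. This is a probability density by \eqref{eq:centred}. Given $\bm Z$, the redraws are independent of each other and of the labels.

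Obtain $\tilde{\bm Z}$ by making these replacements for all active $a\in J$. For distinct $a,a'\in J$, the sets $I_a$ and $D_{a'}$ are disjoint. So, given $J$ and the coordinates outside $\bigcup_{a\in J}I_a$, the blocks $\tilde{\bm Z}_{I_a}$ are independent with densities
\[
1-|\lambda|/p+(|\lambda|/p)(1+\varepsilon x_a)=1+\lambda x_a/p.
\]
Thus $(\tilde{\bm Z},J)$ has law $\tilde\PP$. A tilde will denote a quantity computed from $\tilde{\bm Z}$, and its absence a quantity computed from $\bm Z$. Note that $\tilde X_b=X_b$ for $b\in B$, and that $\EE(n-|B|)\le np\Delta$.

\emph{Step 2: sums over the removed indices.}
Put
\begin{align*}
H_1&=[n]\setminus B=\bigcup_{a\in J}\cN_a, & C_a^1&=C_a,\\
H_2&=[n]\setminus F=\bigcup_{a\in J}\{b\in\cN_a:b\ge a\}, & C_a^2&=\{b\in C_a:b\ge a\}.
\end{align*}
Fix $k\in\{1,2\}$. The set $H_k$ is independent of $\bm Z$, so Lemma~\ref{lem:moments} gives $\EE T_{H_k}^2\le rnp\Delta=\rho\sigma^2$. Hence $T_{H_k}=o_P(\sigma)$.

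Let $\zeta_a=\sum_{b\in C_a^k}\{x_b(\bm Z^a)-X_b\}$, and let $\Sigma$ be the sum of $\zeta_a$ over all active $a$. We compare $\Sigma$ with $\tilde T_{H_k}-T_{H_k}$, one index $b$ at a time. Call a pair $(a,b)$ with $b\in C_a$ \emph{crowded} if $a$ is active and $\cN_a\cup\cN_b$ contains another candidate. Let $n_b$ be the number of active $a$ with $b\in C_a$. There are three cases.
\begin{itemize}
\item If $n_b=0$, then $b$ contributes zero to both expressions.
\item Suppose $n_b=1$ and the corresponding pair $(a,b)$ is not crowded. Then $a\in J$ and $\tilde X_b=x_b(\bm Z^a)$. Also $b\in H_k$ exactly when $b\in C_a^k$. So the two contributions agree.
\item Otherwise all $n_b$ pairs are crowded, and the contributions differ by at most $2+2n_b\le4n_b$.
\end{itemize}
The expected number of crowded pairs is at most $nr|\lambda|\cdot2p\Delta$. Therefore
\[
\EE|\tilde T_{H_k}-T_{H_k}-\Sigma|\le8|\ell|\rho\sigma=o(\sigma).
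\]

Given $\bm Z$, the summands of $\Sigma$ are independent. Each is at most $2r$ in absolute value and is present with probability $|\lambda|$. So $\var(\Sigma\mid\bm Z)\le4nr^2|\lambda|=o(\sigma^2)$. Furthermore,
\[
\EE(\Sigma\mid\bm Z)=|\lambda|\sum_a\sum_{b\in C_a^k}g_{ab},\qquad
g_{ab}=\EE\{(1+\varepsilon X_a)X_b\mid Z_j,\ j\notin I_a\}-X_b.
\]
Here $|g_{ab}|\le2$, $\EE g_{ab}=\varepsilon\,\EE X_aX_b$, and $g_{ab}$ depends only on $\bm Z_{D_a\cup D_b}$. Each coordinate affects at most $2r^2$ of these terms. By \eqref{eq:readk}, the variance of $\EE(\Sigma\mid\bm Z)$ is at most $8\lambda^2nr^3=o(\sigma^2)$.

Finally, $\EE\Sigma$ equals $\lambda\sigma^2$ for $k=1$, and $\lambda\sum_{a\le b}\EE X_aX_b=\lambda(\sigma^2+v^2)/2$ for $k=2$. We conclude that
\begin{equation}\label{eq:removed}
\tilde T_{H_1}=\lambda\sigma^2+o_P(\sigma),\qquad \tilde T_{H_2}=\tfrac12\lambda(\sigma^2+v^2)+o_P(\sigma).
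\end{equation}

\emph{Step 3: the expansions under $\tilde\PP$.}
The first relation in \eqref{eq:removed} is the first claim in \eqref{eq:three}. It also gives
\begin{equation}\label{eq:shift}
\tilde T=T-T_{H_1}+\tilde T_{H_1}=T+\ell\sigma+o_P(\sigma).
\end{equation}
Next, $\tilde Q_B=Q_B$, and $B$ is independent of $\bm Z$. Applying Lemma~\ref{lem:moments} given $B$ proves the second claim, because $2r\,\EE(n-|B|)\le2\rho\sigma^2$.

Since $B\subseteq F$, the sum $\sum_{a\in F}\tilde X_a^2$ differs from $\sum_aX_a^2$ by at most $n-|B|$. So it equals $v^2+o_P(\sigma^2)$. Taylor's formula gives
\[
\log\tilde L=\frac{\lambda\tilde T_F}{1-p}+\frac{\lambda^2}{2(1-p)^2}\sum_{a\in F}\tilde X_a^2+O(n|\lambda|^3),
\]
and the remainder tends to zero by \eqref{eq:small}. By \eqref{eq:removed},
\[
\lambda\tilde T_F=\lambda\tilde T-\tfrac12\ell^2-\tfrac12\lambda^2v^2+o_P(1).
\]
We have $\lambda\tilde T=O_P(1)$ by \eqref{eq:shift}, and $p\lambda^2v^2\le\ell^2\rho\to0$. So the factors $1-p$ may be replaced by $1$ at a cost of $o_P(1)$. The terms in $v^2$ then cancel, which proves the third claim.

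\emph{Step 4: transfer to $\PP$.}
By Step 3, \eqref{eq:shift} and Lemma~\ref{lem:moments}, the variable $\log(d\PP/d\tilde\PP)=-\log L$ is asymptotically $N(-\ell^2/2,\ell^2)$ under $\tilde\PP$. Le Cam's first lemma \citep[Chapter 6]{vdv} states that in this situation, events with vanishing $\tilde\PP$-probability have vanishing $\PP$-probability. Hence \eqref{eq:three} holds under $\PP$.
\end{proof}

\subsection{Perturbing the scores}

We now restore the superscript for quantities computed from $X^0$.

\begin{lemma}\label{lem:perturb}
For general scores $X$, Lemma~\ref{lem:null} holds with each error term multiplied by $1+\delta/\sigma$. Also $|Q-Q^0|\le2\Delta\delta$.
\end{lemma}

\begin{proof}
Run the scans for $X$ and $X^0$ with the same independent uniform variables $U_a$. An index that is not skipped is selected when $U_a$ falls below its selection probability. All probabilities and expectations in this proof are conditional on $(X,X^0)$.

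Let $\pi_a$ be the probability that the two scans disagree about whether $a$ is selected. A disagreement can occur in two ways. Either $U_a$ lies between the two selection probabilities, or $U_a\le2p$ and the scans disagree at an earlier neighbour. The latter disagreement is independent of $U_a$. So
\[
\pi_a\le|\lambda|\,|X_a-X_a^0|+2p\sum_{b\in\cN_a,\,b<a}\pi_b.
\]
Once $p\Delta\le1/4$, summing over $a$ gives $\sum_a\pi_a\le2|\lambda|\delta$. Hence the symmetric differences $B\triangle B^0$ and $F\triangle F^0$ have expected size at most $2\Delta|\lambda|\delta$. Also $\PP(a\notin F)\le\PP(a\notin B)\le2p\Delta$. Therefore, for $H=B$ and for $H=F$,
\begin{equation}\label{eq:lip}
\EE\Big|\sum_{a\notin H}X_a-\sum_{a\notin H^0}X_a^0\Big|\le2\Delta(p+|\lambda|)\delta=o(1)\,\delta.
\end{equation}
The case $H=B$ gives the first claim.

On $[-1,1]^n$, the quadratic form $\sum_a\sum_{b\in\cN_a}y_ay_b$ is $2\Delta$-Lipschitz in the $\ell_1$ norm. This gives $|Q-Q^0|\le2\Delta\delta$ and
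\[
|Q_B-Q^0_{B^0}|\le2\Delta(\delta+|B\triangle B^0|).
\]
The second claim follows because $\Delta=o(\sigma)$.

For the third claim, write
\[
\log L-\lambda T=\sum_{a\in F}f(X_a)-\lambda\sum_{a\notin F}X_a,\qquad f(x)=\log\frac{1-p}{1-p-\lambda x}-\lambda x.
\]
We have $f(0)=0$, and $|f'|\le4p|\lambda|$ on $[-1,1]$ when $p\le1/4$. So the first sum differs between the two scans by at most $4p|\lambda|(\delta+|F\triangle F^0|)$. The second sum is controlled by \eqref{eq:lip}. The expected total difference is $o(1)\,\delta/\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eff}}\label{app:eff}

The normal limit of $T^0/\sigma$ is in Lemma~\ref{lem:moments}. Part (b) follows from the expansion of $\log L$ in Lemma~\ref{lem:perturb}.

For part (a), Lemmas~\ref{lem:moments} and~\ref{lem:perturb} give $Q/\sigma^2\to1$ in probability and $t=T/\sigma=O_P(1)$. Now let $\lambda$ be drawn as in step 1, and put $\ell=\lambda\sigma$. Then $\ell=O_P(1)$, so $|\lambda|\le p$ with probability tending to one. On the event $0<Q\le2\sigma^2$, the conditional density of $\ell$ is at most $1$.

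Fix a tolerance. Let $b_n(\ell)$ be the probability that one of the three normalized errors in \eqref{eq:three} exceeds it when the scan uses the nonrandom parameter $\ell/\sigma$. By Lemma~\ref{lem:perturb}, $b_n(\ell)\to0$ for each $\ell$. For any $c>0$, the corresponding probability with random $\lambda$ is at most
\[
\PP(Q\notin(0,2\sigma^2])+\PP(|\ell|>c)+\int_{-c}^cb_n(x)\,dx.
\]
Let $n\to\infty$, using dominated convergence, and then let $c\to\infty$. This shows that \eqref{eq:three} holds for the random $\lambda$.

Substitution in \eqref{eq:pivot} gives $\hat T=t+o_P(1)$ and
\[
\log R=\Big(\ell t-\frac{\ell^2}{2}\Big)-\frac{t^2}{2}+\frac{(\ell-t)^2}{2}+o_P(1)=o_P(1).
\]
Thus $P=\bar\Phi(t)+o_P(1)$. The distribution function of $T^0/\sigma$ converges uniformly to $\Phi$, so $P^{\rm or}=\bar\Phi(t)+o_P(1)$ as well. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}

Exactness follows from Theorem~\ref{thm:valid}. Each row of $A$ has at most $D$ nonzero entries and each column has unit length. By the Cauchy--Schwarz inequality, $\|A\|_{\rm op}^2\le D$. Hence $\|A^\top A\|_F^2\le DN=o(N^2)$.

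Under $\PP_0$, both $\|A\bm\xi\|^2$ and $\|\bm u\|^2=\|A^\top\bm e\|^2$ have mean $N$ and variance at most $2\|A^\top A\|_F^2$. So both equal $N+o_P(N)$. The statistic $G=\bm\xi^\top\bm u/N^{1/2}$ is $N(0,\|A\bm\xi\|^2/N)$ given $\bm\xi$, and
\[
\log\frac{d\PP_\beta}{d\PP_0}=hG-\frac{h^2\|A\bm\xi\|^2}{2N}=hG-\frac{h^2}{2}+o_P(1).
\]
By Le Cam's first and third lemmas, $\PP_\beta$ is contiguous to $\PP_0$, and $G$ is asymptotically $N(h,1)$ under $\PP_\beta$. The Neyman--Pearson test therefore has limiting power $\Phi(h-z_\alpha)$.

It remains to show that $P-\bar\Phi(G)\to0$ in probability under $\PP_0$. Contiguity then gives the same under $\PP_\beta$.

Let $\bar u_j$ be $u_j$ truncated to $[-M,M]$. Each $u_j$ is standard normal and $M\to\infty$, so $\EE\|\bm u-\bar{\bm u}\|^2=o(N)$. Since $\bm\xi$ is independent of $\bm u$, this gives $MT/N^{1/2}=G+o_P(1)$. Given $\bm e$, the score $X_j$ depends only on $Z_j$. So Assumption~\ref{as:ref} holds with $X^0=X$ and $r=1$, and $M^2\sigma^2=\|\bar{\bm u}\|^2=N+o_P(N)$.

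On the event $1/2\le M^2\sigma^2/N\le2$, the quantities $p\sigma$ and $Np\Delta/\sigma^2$ have orders $\eta^{-1/6}$ and $\eta^{1/3}$, respectively. Theorem~\ref{thm:eff}(a) thus applies along every sequence of vectors $\bm e$ in these events, and hence uniformly over them. It gives $P=\bar\Phi(T/\sigma)+o_P(1)=\bar\Phi(G)+o_P(1)$. \qed

\subsection{Proof of Proposition~\ref{prop:random}}

Let $k=\lceil3N(\log\bar d)/\bar d\rceil$, and suppose that $m\ge2k$ for some $s$. Take the first $k$ units of a longest list and the sources of its last $k$ units. These are two disjoint sets of size $k$ with no edge between them. The probability that two such sets exist is at most
\[
(eN/k)^{2k}\exp(-\bar dk^2/N)\le\bar d^{\,2k}\,\bar d^{\,-3k}=\bar d^{\,-k}\to0.
\]
So $m\le2k-1$ for all $s$, with probability tending to one. \qed

\subsection{Proof of Theorem~\ref{thm:summary}}

(a) Sufficiency is Theorem~\ref{thm:oracle} with $D=1$. For necessity, suppose that $d\ge cN^{1/2}$ along a subsequence, for some $c>0$. In the problems of Theorem~\ref{thm:hat}, the power at $h=1$ is at most $\alpha e^{4/c}$ along that subsequence. But $\Phi(1-z_\alpha)/\alpha\to\infty$ as $\alpha\to0$. So the oracle's power is unattainable for small $\alpha$.

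(b) In the problems of Theorem~\ref{thm:hat}, the power is at most
\[
\min\big\{\Phi(\beta N^{1/2}-z_\alpha),\ \alpha\exp(4\beta N/d)\big\}.
\]
This tends to $\alpha$ if $\beta/(N^{-1/2}+d/N)\to0$.

Suppose instead that the ratio tends to infinity. Use the scores $X_i=\xi_{s(i)}\sgn(Y_i)$, for which $\Delta=2d+1$. Run the scan with $p=1/(8\Delta)$ and $\lambda=\min(p,N^{-1/2})$, and reject if $L\ge1/\alpha$. This test is exact by Lemma~\ref{lem:scan}.

Under $\PP_\beta$, the scores are independent signs with mean $\tau=2\Phi(\beta)-1\ge\beta/2$. Eventually $\lambda\le\tau/4$. Each index that is not skipped multiplies the running value of $1/L$ by a factor whose conditional mean, given the past of the scan, is
\[
\EE\Big\{p+\lambda X_i+\frac{(1-p-\lambda X_i)^2}{1-p}\Big\}=1-\lambda\tau+\frac{\lambda^2}{1-p}\le1-\frac{\lambda\tau}{2}.
\]
If $\nu$ is the number of such indices, then $L^{-1}(1-\lambda\tau/2)^{-\nu}$ has mean at most $1$.

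Now $\nu\ge N-\Delta|J|$, and $|J|$ is stochastically at most a binomial variable with mean $2pN=N/(4\Delta)$. This mean tends to infinity because $\beta\le1$. So $\nu\ge N/2$ with probability tending to one, and $\log L\ge N\lambda\tau/4-O_P(1)$. Finally,
\[
N\lambda\tau=\tau\min\{N/(8\Delta),\,N^{1/2}\}\to\infty.
\]

(c) If $\beta^2N/d\to0$, apply Theorem~\ref{thm:crt} to the problems of Theorem~\ref{thm:hat}, where $m\le2N/d$.

Suppose that $\beta^2N/d\to\infty$. The conflict graph in part (b) contains a set $\cJ$ of at least $N/(2d+1)$ mutually nonadjacent units. Condition on all assignments outside $s(\cJ)$. This fixes $\bm Z_{S_i}$ for every $i\in\cJ$. The CRT based on $\sum_{i\in\cJ}\xi_{s(i)}\sgn(Y_i)$ is then a sign test, and its power tends to one because $\tau^2|\cJ|\to\infty$. \qed

\end{document}
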